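# A Scale-Anomaly Sum Rule for Direct Detection and the Fate of the Minimal Classically Scale Invariant Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconsider the classically scale invariant extension of the standard model by a complex singlet and three right-handed neutrinos, in which the singlet pseudoscalar is the dark matter. The anomalous scale Ward identity is shown to imply a sum rule for the scalar-mediated couplings of all massive particles to the nucleon. It holds at one loop for any particle content and any scalar mixing, and gives the direct detection cross section of the model in closed form. We then bound the renormalization group flow analytically, so that no benchmark points are needed. For right-handed neutrino masses up to 1 TeV, every thermal relic compatible with stability and perturbativity up to the Planck scale exceeds the LZ limit, even if it is subdominant. With the tree-level annihilation rate used in earlier studies of the model, the excess is at least a factor of 4.5. With the unscreened Sommerfeld enhancement added, the guaranteed factor is 1.2. The previously favored region is thereby excluded. Any surviving point lies near a blind spot generated by neutrinos heavier than 1 TeV.

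## I. Introduction

In a classically scale invariant theory every mass arises by dimensional transmutation [1,2]. The standard model (SM) cannot realize this idea alone, because the top quark gives its one-loop potential the wrong sign. New bosons are required, and a stable one can also be the dark matter.

A minimal construction adds a complex singlet with a $CP$-symmetric potential and three right-handed neutrinos [3,4]; see also [5]. Its parameter space was mapped in [6] for benchmark couplings, in the Gildener–Weinberg approximation [7]. That study projected a limit $\sin\omega\lesssim0.04$ on the Higgs–singlet mixing from XENON1T, apart from a window of destructive interference. It also identified a region that is stable and perturbative up to the Planck scale, with a portal coupling near 0.5 and TeV-scale dark matter. There the thermal abundance favored right-handed neutrinos below 1 TeV.

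Loop corrections to the scalar mixing were later found to be important [8]. For the model without neutrinos, and to first order in the mixing, Kannike et al. [9] showed that the cross section depends only on the dark matter mass. They found that a light dilaton allows perturbativity up to the Planck scale. Similar cross sections are known for $SU(2)$ vectors [10] and for an inert doublet [11]. Reference [11] also treats neutrino loops, a blind spot and the Sommerfeld effect in the doublet model, by a numerical scan. For the ordinary Higgs portal singlet, the LZ limit [12] has been turned into a bound on the Landau pole [13]. That argument does not apply here, because the dilaton changes both scattering and annihilation.

In this work we derive a sum rule that contains the mass-only cross sections of [9–11] as special cases and needs no expansion in the mixing. We use it to obtain the cross section of the minimal model, including neutrino and top loops. We then replace the benchmark triviality analysis by inequalities valid for all parameters. Together, these results exclude the thermal region singled out in [6] and the Planck-scale region of [9]. We assume standard freeze-out and a dilaton heavier than about 1 GeV, so that nuclear scattering is a contact interaction. All derived numbers are evaluations of the displayed formulas.

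Section II reviews the model and obtains its one-loop mass matrix. Section III treats direct detection, and Sec. IV the stability and triviality conditions. These are combined with the relic abundance in Sec. V, and we conclude in Sec. VI.

## II. Review of the Minimal Model

### A. Tree-level Potential

We use the notation of [6]. With $S=(\eta+i\chi)/\sqrt2$ and $\phi^2=2H^\dagger H$, the potential is

$$
V^{(0)}=\frac{\lambda_\phi\phi^4+\lambda_\eta\eta^4+\lambda_\chi\chi^4}{24}+\frac{\lambda_m^+\phi^2\eta^2+\lambda_m^-\phi^2\chi^2+\lambda_{\eta\chi}\eta^2\chi^2}{4}. \tag{2.1}
$$

The fields $\phi$ and $\eta$ acquire expectation values $v_\phi=246$ GeV and $v_\eta=v_\phi\cot\omega$. The symmetry $\chi\to-\chi$ stays unbroken. The dark matter and the three degenerate neutrinos have masses

$$
M_\chi^2=\tfrac12\left(\lambda_m^-\phi^2+\lambda_{\eta\chi}\eta^2\right),\qquad M_N=\sqrt2\,y_N\,\eta . \tag{2.2}
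$$

The $CP$-even eigenstates are the Higgs boson $h$, with $M_h=125$ GeV, and the dilaton $\sigma$. Their mixing angle $\theta$ equals $\omega$ only at tree level.

### B. One-loop Potential and the Scale Ward Identity

Consider first any weakly coupled, classically scale invariant theory with real scalar backgrounds $\Phi_i$. Its potential is

$$
V=V^{(0)}+\frac1{64\pi^2}\sum_An_AM_A^4\left(\log\frac{M_A^2}{\mu^2}-k_A\right), \tag{2.3}
$$

where the $k_A$ are constants and $n_A$ counts degrees of freedom, negatively for fermions. Each $M_A(\Phi)$ is homogeneous of degree one, so

$$
\Phi\cdot\nabla V=4V+\frac1{32\pi^2}\sum_An_AM_A^4 .
$$

Differentiating once more and setting $\nabla V=0$, we find for the mass matrix $\mathcal M^2_{ij}=V_{ij}\equiv\partial_i\partial_jV$ that

$$
\mathcal M^2\langle\Phi\rangle=\frac1{8\pi^2}\sum_An_AM_A^4\,\nabla\log M_A . \tag{2.4}
$$

States that are massless at tree level drop out of the right-hand side at this order.

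For the minimal model, define

$$
\begin{gathered}
C=12M_t^4-6M_W^4-3M_Z^4,\qquad D=8\pi^2v_\phi^2V_{\phi\phi},\qquad \delta=\frac CD,\\
r=\frac{6M_N^4}{M_\chi^4},\qquad \epsilon=\frac{\lambda_m^-v_\phi^2}{2M_\chi^2},\qquad x=\frac{\epsilon M_\chi^4}{D}=\frac{\lambda_m^-M_\chi^2}{16\pi^2V_{\phi\phi}} .
\end{gathered} \tag{2.5}
$$

We omit the $h$ loop, which shifts $C$ and $rM_\chi^4$ by at most $\frac32M_h^4<0.05\,C$.

Let $\mathcal H_{ij}=8\pi^2v_iv_jV_{ij}$, with no sum. By (2.4), the two rows of $\mathcal H$ sum to $\epsilon M_\chi^4-C$ and $(1-\epsilon-r)M_\chi^4$. Since $\mathcal H_{\phi\phi}=D$, the whole matrix is determined:

$$
\mathcal H=\begin{pmatrix}D&-D(1+\delta-x)\\-D(1+\delta-x)&\ D(1+\delta-x)+(1-\epsilon-r)M_\chi^4\end{pmatrix}. \tag{2.6}
$$

Its determinant is $DM_\chi^4\Delta$, where

$$
\Delta=1-r-\frac{C+D(x-\delta)^2}{M_\chi^4}. \tag{2.7}
$$

At a minimum we therefore have $0<\Delta<1-r$. In particular $M_\chi>C^{1/4}\simeq0.3$ TeV.

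The parameter $x$ is formally a loop correction, but it is enhanced by $M_\chi^2/M_h^2$ and is of order one for TeV dark matter. We keep it exactly, and neglect relative corrections of order $\lambda/16\pi^2$ that have no such enhancement.

Two numerical inputs will be needed. First, $V_{\phi\phi}=M_h^2\cos^2\theta+m_\sigma^2\sin^2\theta$. The Higgs signal strengths [14] give $\sin^2\theta\lesssim0.1$ unless the scalars are degenerate, in which case $V_{\phi\phi}\simeq M_h^2$ anyway. Second, the running mass $M_t=163$ GeV gives $C/(8\pi^2v_\phi^2M_h^2)=0.107$. We accordingly use

$$
\kappa\equiv V_{\phi\phi}/M_h^2\ge0.9,\qquad \kappa\,\delta\ge0.10 . \tag{2.8}
$$

## III. Direct Detection from the Scale Anomaly

### A. The Sum Rule

Suppose that the scalars couple to the nucleon only through one Higgs doublet. The nucleon mass $m_p=0.939$ GeV then obeys $\nabla m_p=f_Nm_p\nabla\log\phi$, with $f_N=0.308\pm0.018$ [15].

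Scalar exchange between a particle $A$ and a nucleon produces a contact potential of strength $-\nabla M_A\cdot(\mathcal M^2)^{-1}\nabla m_p$. For $M_A\gg m_p$, the spin-independent cross section is

$$
\sigma_A=\frac{f_N^2m_p^4M_A^2}{\pi}\,G_A^2,\qquad G_A\equiv\nabla\log M_A\cdot(\mathcal M^2)^{-1}\nabla\log\phi . \tag{3.1}
$$

Now contract (2.4) with $(\mathcal M^2)^{-1}\nabla\log\phi$. The left-hand side becomes $\langle\Phi\rangle\cdot\nabla\log\phi=1$, and so

$$
\boxed{\ \sum_An_AM_A^4\,G_A=8\pi^2\ } \tag{3.2}
$$

The masses and mixings of the mediators have disappeared. This is a weak-coupling relative of the trace-anomaly low-energy theorems of QCD [16]. It says that the particles which generate the electroweak scale cannot all decouple from the nucleon.

If a dark multiplet with $n$ bosonic degrees of freedom and a common field-dependent mass $M$ saturates the sum, then

$$
\sigma_{\rm SI}=\frac{64\pi^3f_N^2m_p^4}{n^2M^6}. \tag{3.3}
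$$

For $n=1$, $4$ and $9$ this reproduces the small-mixing results of [9], [11] and [10], respectively. The derivation shows that (3.3) also holds for large mixing, including the avoided crossing at $m_\sigma\simeq M_h$.

### B. The Cross Section of the Pseudoscalar

In the minimal model, $G_\chi=8\pi^2\left[\epsilon\mathcal H_{\eta\eta}-(1-\epsilon)\mathcal H_{\phi\eta}\right]/\det\mathcal H$. Inserting (2.6) gives

$$
\sigma_{\rm SI}=K^2\,\frac{64\pi^3f_N^2m_p^4}{M_\chi^6}=5.7\times10^{-44}\ {\rm cm}^2\;K^2\left(\frac{\rm TeV}{M_\chi}\right)^6, \tag{3.4}
$$

$$
K=\frac{1+\delta-(r+\epsilon)x}{\Delta}=1+\frac{r(1-x)+\delta\left[1-2\epsilon+(C+D)/M_\chi^4\right]}{\Delta}. \tag{3.5}
$$

The second form follows from $xD=\epsilon M_\chi^4$.

Section IV shows that $\lambda_m^-<0.65$, which ensures $\epsilon<1/2$. Hence **$K\ge1$ whenever $r=0$ or $x\le1$**. The only zero of the amplitude is at $(r+\epsilon)x=1+\delta$, which requires heavy neutrinos and a positive $\lambda_m^-$.

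It is instructive to compare with the approximation $\theta=\omega$. For small $\omega$ and $r$, it gives an amplitude proportional to $\lambda_m^--\lambda_{\eta\chi}+16\pi^2M_h^2/M_\chi^2$. The one-loop mixing cancels the first two terms. Thus the interference window of [6] is absent for light neutrinos, and so is the dip at $m_\sigma\simeq M_h$ reported for the $O(n)$ model in [17].

We shall need a uniform bound for $M_N\le1$ TeV and $\lambda_m^-\le0.65$. Only $x>1$ has to be examined. With masses in TeV, $\kappa x=\lambda_m^-M_\chi^2/2.467$. So $x>1$ implies $M_\chi^2>3.41$, $\epsilon<0.006$ and $r<0.52$. Maximizing over $M_\chi$,

$$
\kappa\,r(x-1)\le\frac{6}{M_\chi^4}\left(\frac{\lambda_m^-M_\chi^2}{2.467}-0.9\right)\le0.274\,(\lambda_m^-)^2 . \tag{3.6}
$$

For $\lambda_m^-\le0.6$ this is smaller than $\kappa\delta(1-2\epsilon)$, and the second form of (3.5) gives $K\ge1$.

For $\lambda_m^-\le0.65$ we have $\kappa\epsilon x\le0.0052$, and hence $r(x-1)+\epsilon x-\delta\le0.024$. The first form of (3.5), with $\Delta<1-r$, then gives $K\ge1-0.024/(1-r)$. In summary,

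$$
M_N\le1\ {\rm TeV}:\qquad K\ge1\ \ (\lambda_m^-\le0.6),\qquad K\ge0.95\ \ (\lambda_m^-\le0.65). \tag{3.7}
$$

## IV. Stability and Triviality Bounds in Closed Form

We impose the conditions of [6]: under one-loop running, the potential stays bounded from below and all couplings stay below $4\pi$ up to $M_P=1.22\times10^{19}$ GeV. Write

$$
a=\lambda_m^-,\qquad b=\lambda_{\eta\chi},\qquad c=\lambda_\chi,\qquad t=\frac{\log(\mu/3\,{\rm TeV})}{16\pi^2},
$$

so that the Planck scale is at $t_P=0.2276$.

We may take $b>0$, since otherwise (2.2) would require $a>2.9$, which runs into a Landau pole far below $M_P$. The initial value $|\lambda_m^+|\simeq bM_h^2/2M_\chi^2$ is a power correction, and we set it to zero. The equations (A1) then preserve the signs of $a$ and $b$, and give $\lambda_m^+$ the sign of $a$.

Consider first $a>0$ and $M_\chi\le3$ TeV. Both $a$ and $b$ grow between $M_\chi$ and 3 TeV, so it suffices to bound them at $t=0$. Stability makes $\lambda_\phi$, $\lambda_\eta$ and $c$ nonnegative, and therefore

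$$
\dot a\ge a(4a+c+\Gamma),\qquad \dot b\ge b(4b+c),\qquad \dot c=3c^2+3(4a^2+b^2), \tag{4.1}
$$

where $\Gamma=6y_t^2-\frac92g^2-\frac32g'^2$.

The SM term can be absorbed by a change of variables. Define

$$
Z=\exp\int_0^t\Gamma\,dt',\qquad \hat a=\frac{e^{0.07}}{Z}\,a,\qquad \zeta=\min\left(1,\,Ze^{-0.07}\right),\qquad \tau=\int_0^t\zeta^2dt'.
$$

Because $a\ge\zeta\hat a$ and $\zeta\le1$, all three relations (4.1) hold as lower bounds on the $\tau$-derivatives of $(\hat a,b,c)$, with $\Gamma$ removed. The Appendix shows that $\tau(t_P)>0.2233$.

Next we combine the two portal couplings. For a fixed angle $0\le\psi\le\pi/2$, let

$$
\frac1Q=\frac{\cos^3\psi}{2\hat a}+\frac{\sin^3\psi}{b},\qquad k=2\cos^3\psi+4\sin^3\psi . \tag{4.2}
$$

Hölder's inequality gives $1=\cos^2\psi+\sin^2\psi\le Q^{-2/3}(4\hat a^2+b^2)^{1/3}$, that is, $4\hat a^2+b^2\ge Q^2$. Differentiating (4.2), we obtain

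$$
\frac{dQ}{d\tau}\ge kQ^2+cQ,\qquad \frac{dc}{d\tau}\ge3c^2+3Q^2 . \tag{4.3}
$$

The right-hand sides increase with $Q$ and $c$. The true couplings thus lie above the solution of the corresponding equalities that starts from $c=0$ and any positive $Q_0\le Q(0)$.

That solution is explicit. Set $w=\sqrt{24-k^2}$, $\rho=5k/2w$ and $Y(s)=\cos s+(k/w)\sin s$. Then

$$
Q=Q_0\,\frac{e^{\rho s}}{Y^{1/2}},\qquad c=\frac{6Q_0}{w}\,\frac{e^{\rho s}\sin s}{Y^{3/2}},\qquad \tau=\frac2{wQ_0}\int_0^sY^{1/2}e^{-\rho s'}ds', \tag{4.4}
$$

as one verifies using $ds/d\tau=wQ/2$. The Cauchy–Schwarz inequality bounds the integral by elementary functions:

$$
Q_0\tau\le\frac2w\left[\frac{1-e^{-\rho s}}{\rho}\cdot\frac{\rho+k/w-e^{-\rho s}(\rho Y+Y')}{1+\rho^2}\right]^{1/2}. \tag{4.5}
$$

Table I evaluates these expressions for six angles. In each row, the initial value $Q_0=Q_*$ gives $c>4\pi$ at some $\tau<0.2233$.

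**Table I.** Evaluation of (4.4) and (4.5).

| $\tan\psi$ | $k$ | $s$ | $Q_0\tau\le$ | $c/Q_0\ge$ | $Q_*$ |
|---|---|---|---|---|---|
| 0 | 2 | 1.29 | 0.3094 | 9.17 | 1.390 |
| 1/2 | 1.789 | 1.30 | 0.3217 | 8.74 | 1.441 |
| 3/4 | 1.888 | 1.30 | 0.3162 | 9.06 | 1.417 |
| 1 | 2.121 | 1.28 | 0.3024 | 9.37 | 1.355 |
| 4/3 | 2.48 | 1.25 | 0.2833 | 10.35 | 1.269 |
| $\infty$ | 4 | 0.83 | 0.2140 | 13.07 | 0.970 |

Perturbativity therefore requires, for every row,

$$
\frac{\cos^3\psi}{2e^{0.07}\,a}+\frac{\sin^3\psi}{b}>\frac1{Q_*}, \tag{4.6}
$$

whatever the values of $\lambda_\chi$ and $M_N$. These six inequalities define a convex region in the $(1/a,1/b)$ plane, whose five vertices are listed in Table II. In particular, $a<0.65$ and $b<0.97$.

For $a\le0$ the last row still applies, since $a\lambda_m^+\ge0$. In addition, $\dot c\ge3c^2$ gives $c<(3t_P+1/4\pi)^{-1}<1.32$. The stability condition $a\ge-\frac13\sqrt{\lambda_\phi c}$ [6], with $\lambda_\phi<1$ at these scales, gives $|a|<0.385$. The pair $(|a|,b)$ is thus dominated by the last vertex.

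Finally, for $M_\chi>3$ TeV we start the flow at $t_0=t(M_\chi)$. This shortens $\tau$ by at most $t_0$. Since $\Gamma<2.1$, it lowers the initial ratio $\hat a/a$ by at most a factor $e^{2.1t_0}$. The system (4.3) is homogeneous, so for $M_\chi\le300$ TeV the bounds on $a$ and $b$ relax by at most the factor

$$
\ell=\frac{e^{2.1t_0}}{1-t_0/0.2233}\le\left(\frac{M_\chi}{3\,{\rm TeV}}\right)^{0.05}. \tag{4.7}
$$

## V. The Thermal Relic and the LZ Limit

For $M_\chi\gg M_h,m_\sigma$, the tree-level annihilation rate at threshold is [9,11]

$$
\sigma v=\frac{4a^2+(1+\nu)b^2}{64\pi M_\chi^2},\qquad \nu=\frac32\frac{M_N^2}{M_\chi^2}\left(1-\frac{M_N^2}{M_\chi^2}\right)^{3/2}<0.28 . \tag{5.1}
$$

The three terms describe the Higgs doublet, $\sigma\sigma$ and neutrino final states. The observed abundance corresponds to $\sigma v\simeq(23\ {\rm TeV})^{-2}$ [9].

Dilaton exchange also attracts the incoming particles, with strength $\alpha=b/8\pi$ [11]. This effect was not included in [6,9]. We account for it through the unscreened first-order Sommerfeld factor $1+\pi\alpha/v$. The abundance is inversely proportional to $\int_0^{T_f}\langle\sigma v\rangle\,dT$, and $\langle1/v\rangle=\sqrt{M_\chi/\pi T}$. For $T_f=M_\chi/25$, the effective enhancement is

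$$
\bar S=1+2\alpha\sqrt{25\pi}\simeq1+0.71\,b . \tag{5.2}
$$

The next term in the large-velocity expansion of the Sommerfeld factor is $(\pi^2\alpha^2/3-2\alpha m_\sigma/M_\chi)/v^2$. It is negative for $b<1.47(1-r)$, which holds at the points that control (5.7) below. We therefore expect (5.2) to overestimate the enhancement there.

The pseudoscalar makes up a fraction $\xi=M_\chi^2/M_{\rm th}^2$ of the dark matter, where

$$
M_{\rm th}^2=2.631\ {\rm TeV}^2\;\bar S\left[4a^2+(1+\nu)b^2\right]. \tag{5.3}
$$

At fixed $\nu$, this is a positive combination of monomials in $a$ and $b$. It is therefore convex and decreasing in $(1/a,1/b)$, and its supremum over the region (4.6) is reached at a vertex.

**Table II.** Vertices of (4.6), rounded upward, and the corresponding $M_{\rm th}$ in TeV.

| $(a,b)$ | $\bar S=1$, $\nu=0.28$ | Eq. (5.2), $\nu=0.28$ | Eq. (5.2), $\nu=0.16$ |
|---|---|---|---|
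| (0.649, 0.500) | 2.297 | 2.674 | 2.654 |
| (0.585, 0.727) | 2.320 | 2.857 | 2.812 |
| (0.542, 0.816) | 2.310 | 2.903 | 2.845 |
| (0.492, 0.878) | 2.268 | 2.890 | 2.821 |
| (0.388, 0.970) | 2.181 | 2.834 | 2.744 |

Masses above 3 TeV always give $\xi>1$. Up to 300 TeV this follows from (4.7), because $M_{\rm th}\le2.91\,\ell^{3/2}$ TeV $<M_\chi$. Beyond that it follows from $|a|,b<4\pi$, which gives $M_{\rm th}<150$ TeV. The requirement $\xi\le1$ thus implies

$$
M_\chi\le M_{\rm th}\le2.32\ {\rm TeV}\ \ (\text{tree level}),\qquad M_\chi\le M_{\rm th}\le2.91\ {\rm TeV}\ \ (\text{Sommerfeld}). \tag{5.4}
$$

Above 1 TeV, the 90% C.L. limit of LZ [12] is $\sigma_{\rm LZ}\simeq3.1\times10^{-47}\,{\rm cm}^2\,(M_\chi/{\rm TeV})$. This normalization corresponds to the leading-order real-singlet entry in Table I of [13]. Using (3.4), and with masses in TeV, the ratio of the predicted signal to the limit is

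$$
R\equiv\frac{\xi\,\sigma_{\rm SI}}{\sigma_{\rm LZ}}\simeq\frac{1830\,K^2}{M_{\rm th}^2\,M_\chi^5}. \tag{5.5}
$$

Lowering $M_\chi$ reduces the abundance but increases $R$, so a subdominant relic offers no escape. This growth also covers the neglected power corrections. They are at the percent level above 2 TeV and become sizable only well below 1 TeV, where $R>100$.

Now let $M_N\le1$ TeV. At tree level, (3.7) and (5.4) give

$$
R\ge\frac{1830\times0.95^2}{2.32^7}>4.5 . \tag{5.6}
$$

With the Sommerfeld factor there are two cases.

- If $M_\chi\le2.76$ TeV, then $R\ge1830\times0.95^2/(2.91^2\times2.76^5)>1.2$.
- If $M_\chi>2.76$ TeV, then $a<0.6$. Indeed, the part of the region (4.6) with $a\ge0.6$ has the vertices $(0.649,0.500)$ and $(0.600,0.649)$, where $M_{\rm th}<2.76$ TeV. Hence $K\ge1$ by (3.7). Moreover $\nu<0.16$, so the last column of Table II applies and $R\ge1830/2.845^7>1.2$.

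In both cases

$$
R>1.2\qquad\text{for all }\ \omega,\ M_\chi,\ \lambda_\chi,\ \lambda_m^-\ \text{ and all }\ M_N\le1\ {\rm TeV}, \tag{5.7}
$$

subject only to $\xi\le1$ and the conditions of Sec. IV.

The margin in (5.6) is comfortable. The margin in (5.7) is no larger than the uncertainties from $f_N$, the local density and the freeze-out calculation. Near the worst point, $b\simeq0.8$, our exclusion therefore holds for nominal inputs only. The margin grows quickly at smaller $b$: for $b\le0.3$ one has $M_{\rm th}<2.4$ TeV and $R>3$. The terms dropped in (4.1) are all nonnegative and could only strengthen the result.

The argument extends to the models of [17], which have $n$ degenerate dark scalars and no neutrinos. Their extra terms in the $\beta$-functions are positive, so (4.6) still holds. The abundance is multiplied by $n$ and the cross section by $1/n^2$. Since now $M_\chi\le M_{\rm th}/\sqrt n$, the lower bounds on $R$ are multiplied by $n^{3/2}$, as long as $M_\chi\gg v_\phi$.

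It remains to consider heavier neutrinos in the minimal model. By (5.4) and (5.5), $R\le1$ requires $K<1$, and hence $x>1$. Together with $r<1$ and $a<0.65$, this confines any surviving point to

$$
1\ {\rm TeV}<M_N<1.9\ {\rm TeV},\qquad 1.8\ {\rm TeV}<M_\chi\le2.91\ {\rm TeV},\qquad 0.26<\lambda_m^-<0.65 . \tag{5.8}
$$

The dilaton mass is bounded as well. The determinant of (2.6) gives

$$
m_\sigma^2=\frac{\kappa\,\Delta\,bM_\chi^2}{16\pi^2(1-\epsilon)} . \tag{5.9}
$$

The vertex argument yields $bM_{\rm th}^2<7.8\ {\rm TeV}^2$. For $m_\sigma>M_h$ we also have $\kappa\le0.9+0.1\,m_\sigma^2/M_h^2$. It follows that $m_\sigma<260$ GeV, independently of the LZ limit.

The conditions (5.8) are necessary, and we have not shown that any point in this region is viable. Their upper ends rely on (5.2), which receives positive higher-order corrections as $r\to1$.

## VI. Conclusion

The scale anomaly ties the origin of the electroweak scale to dark matter scattering through the sum rule (3.2). In the minimal model it gives the cross section (3.4)–(3.5) for arbitrary mixing. With light neutrinos there is no blind spot, and a null search bounds the dark matter mass from below.

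Stability and triviality up to the Planck scale bound the thermal mass from above, through (4.6). For $M_N\le1$ TeV the two bounds are incompatible. The signal exceeds the LZ limit by at least a factor of 4.5 with the tree-level annihilation of [6,9], and by at least 1.2 with the unscreened Sommerfeld correction.

This reverses the preference for sub-TeV right-handed neutrinos found in [6]. A thermal realization valid up to the Planck scale needs neutrinos heavy enough for their loop to suppress the scattering amplitude. Its dilaton is lighter than about 260 GeV, which removes nearly all of the 200–1000 GeV search range considered in [6].

Deciding whether the region (5.8) is populated requires the full running and a complete Sommerfeld calculation. The model can also evade our conclusions through a lower cutoff or a nonthermal history, such as supercooling followed by low reheating [10]. The sum rule and the cross section (3.4) remain valid in those cases.

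## Appendix: One-loop $\beta$-functions and the Standard Model Factor

The equations used in Sec. IV are [3,6]

$$
\begin{aligned}
\dot a&=a\,(4a+c+2\lambda_\phi+\Gamma)+b\lambda_m^+,\\
\dot b&=b\,(4b+c+\lambda_\eta+12y_N^2)+4a\lambda_m^+,\\
\dot c&=3c^2+12a^2+3b^2,\\
\dot\lambda_m^+&=\lambda_m^+(4\lambda_m^++2\lambda_\phi+\lambda_\eta+12y_N^2+\Gamma)+ab .
\end{aligned} \tag{A1}
$$

The gauge and top couplings run as in the SM. At $\mu=173.3$ GeV we take $g_c=1.1671$, $g=0.6483$, $g'=0.3587$ and $y_t=0.9369$ [18]. With $u=t+0.01806$, define

$$
F_3=1+19.07u,\qquad F_2=1+2.662u,\qquad F_1=1-1.758u .
$$

The squares of $g_c$, $g$ and $g'$ equal their initial values divided by $F_3$, $F_2$ and $F_1$, respectively. The top coupling is

$$
y_t^2=\frac{0.8778\,E}{P},\qquad E=F_3^{-8/7}F_2^{-27/38}F_1^{17/82},\qquad P=1-7.900\int_0^uE\,du' .
$$

Integrating $\Gamma$ gives

$$
Z\propto P^{-2/3}F_2^{-27/38}F_1^{9/82},\qquad Z(t=0)=1 . \tag{A2}
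$$

Simpson's rule for the single integral yields the following values.

| $t$ | 0 | 0.02 | 0.04 | 0.06 | 0.18 | 0.2276 |
|---|---|---|---|---|---|---|
| $P$ | 0.8822 | 0.7905 | 0.7224 | 0.6694 | 0.4953 | 0.4583 |
| $\log Z\ge$ | 0 | 0.033 | 0.056 | 0.070 | 0.073 | 0.053 |

Throughout this range, $0.6g^2<y_t^2<g_c^2$ and $g_c^2>0.9g^2$. Consequently

$$
\dot\Gamma=-6y_t^2\left(16g_c^2+\tfrac92g^2+\tfrac{17}6g'^2-9y_t^2\right)+\tfrac{57}2g^4-\tfrac{41}2g'^4<0 .
$$

Thus $\Gamma\le\Gamma(0)=2.09$, and $\log Z$ is concave and lies above its chords. Using $\zeta^2\ge1-2\max(0,\,0.07-\log Z)$, we obtain

$$
\tau(t_P)\ge0.2276-2\left[0.02\,(0.035+0.037+0.014)+0.0476\times0.0085\right]>0.2233 . \tag{A3}
$$
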